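\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{open}[theorem]{Open Problem}
\newtheorem*{restated}{Theorem~\ref{thm:main} (Restated)}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\tn}{tn}

\title{Planar Graphs Have Twist Number at Most Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The twist number of a graph is the least $k$ such that its vertices can be
placed in convex position with no $k+1$ edges crossing pairwise. We prove that
every planar graph has twist number at most $3$, which is best possible. In
other words, all planar graphs are outer $4$-quasi-planar. This answers a
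question of Chaplick, Kryven, Liotta, L\"offler and Wolff. The previous bound
was $4$ and came from Yannakakis' theorem that planar graphs embed in books with
four pages [JCSS, 1989].

Our vertex ordering also admits a four-page embedding, and it can be computed in
quadratic time. The proof peels a near-triangulation along its outer cycle while
keeping two adjacent outer vertices in place.
\end{abstract}

\section{Introduction}

A \emph{vertex ordering} of a graph $G$ is a linear order $\prec$ on $V(G)$,
which we read from left to right. Two edges \emph{cross} if they have four
distinct endpoints that alternate along $\prec$. Equivalently, they cross as
straight segments when the vertices are put on a circle in this order. A
\emph{$k$-twist} consists of $k$ edges any two of which cross. The \emph{twist
number} $\tn(G)$ is the least $k$ such that some vertex ordering of $G$ has no
$(k+1)$-twist. In graph drawing, graphs with $\tn(G)<k$ are called \emph{outer
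$k$-quasi-planar}.

Twists are the basic obstruction for book embeddings. A \emph{$k$-stack layout},
or $k$-page book embedding, is a vertex ordering together with a coloring of the
edges with $k$ colors in which crossing edges get different colors. The least
such $k$ is the \emph{stack number} $\sn(G)$. All edges of a twist need different
colors, so $\tn(G)\le\sn(G)$.

This inequality can be strict. For example, $K_5$ has no three disjoint edges,
and hence $\tn(K_5)\le 2$. But in every ordering the crossing relation on the
five diagonals is a cycle of length five, and hence $\sn(K_5)\ge3$.

For planar graphs the largest stack number is known. Yannakakis~\cite{Yan89}
proved that four stacks always suffice, and three decades later Bekos et
al.~\cite{BKKPRU} and Yannakakis~\cite{Yan20} published planar graphs that need
four. The largest twist number has remained undetermined. Chaplick et
al.~\cite{CKLLW} showed that it is at least $3$, noted that it is at most $4$ by
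the bound on the stack number, and asked which value is correct.

\begin{open}[Chaplick, Kryven, Liotta, L\"offler, Wolff {\cite[Section~5]{CKLLW}}]
\label{prob:main}
Is every planar graph outer $4$-quasi-planar?
\end{open}

\paragraph{Our results.}
We answer Open Problem~\ref{prob:main} in the affirmative. Moreover, $4$-twists
can be avoided while still using only four stacks.

\begin{theorem}\label{thm:main}
Every planar graph $G$ has $\tn(G)\le3$. Moreover, $G$ has a $4$-stack layout
whose vertex ordering contains no $4$-twist.
\end{theorem}

Combined with the lower bound from~\cite{CKLLW}, this gives the exact value.

\begin{corollary}\label{cor:exact}
The largest twist number of a planar graph is $3$.
\end{corollary}

Thus twists alone never force a fourth stack in a planar graph. In particular,
the graphs from~\cite{BKKPRU,Yan20} have twist number strictly smaller than their
stack number. The new part of Theorem~\ref{thm:main} is the absence of
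$4$-twists, since the bound of four stacks is due to Yannakakis. We do not use
his theorem, so our argument also gives a short proof of it.

\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} fixes the terminology and introduces patches, the
objects of our induction. Section~\ref{sec:proof} shows how to decompose and
order a patch, and derives Theorem~\ref{thm:main}. Section~\ref{sec:conclusion}
lists open problems. We begin with the earlier results and techniques closest to
ours.

\subsection{Related Work}

\paragraph{Stack layouts of planar graphs.}
Bernhart and Kainen~\cite{BK} characterized the graphs of stack number at most
$1$ as the outerplanar graphs, and those of stack number at most $2$ as the
subgraphs of planar Hamiltonian graphs. For all planar graphs, Buss and
Shor~\cite{BS} obtained nine stacks, Heath~\cite{Heath} seven, and
Yannakakis~\cite{Yan89} four. A positive answer to Open Problem~\ref{prob:main}
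was therefore known for subclasses with $3$-stack layouts, such as planar
$3$-trees~\cite{Heath} and planar graphs of maximum degree~$5$~\cite{GY}.

Our construction builds on the peeling method of Heath~\cite{Heath}, as developed
by Yannakakis~\cite{Yan89}. There one deletes the outer cycle and treats the
blocks of the remaining graph recursively. Each block is inserted next to one of
its outer neighbors, with its boundary running in the opposite direction. We use
all of these ideas. The difference is that we do not delete the whole cycle. Two
adjacent outer vertices stay, and in one step we place only the block containing
them. The other regions are then instances of the same problem, so a single
invariant controls all twists.

\paragraph{Twist number.}
Capoyleas and Pach~\cite{CP} determined the maximum number of edges of an outer
$k$-quasi-planar graph. For a fixed vertex ordering, the size of a largest twist
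and the least number of stacks are the clique number and the chromatic number of
a circle graph. By a theorem of Davies~\cite{Davies}, an ordering without
$(k+1)$-twists needs $O(k\log k)$ stacks, and this is tight. The two numbers
already differ for small twists: Ageev~\cite{Ageev} constructed a triangle-free
circle graph with chromatic number $5$.

Two further ingredients of our proof have been used for directed acyclic graphs.
N\"ollenburg and Pupyrev~\cite{NP} bound twist numbers by inductions that carry
extra restrictions on twists. Jungeblut, Merker and Ueckerdt~\cite{JMU} lay out
the parts of a vertex partition as intervals and cover the edges leaving a part
by few stars. In our setting, the edges leaving an interval form two stars and
one further crossing-free set.

\section{Preliminaries}\label{sec:prelim}

Graphs in this paper are finite, simple and undirected. We write orderings as
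sequences, and a list of sequences denotes their concatenation. The notation
$x\preceq y$ means that $x\prec y$ or $x=y$. We often use two immediate facts.
Edges with a common endpoint do not cross. And if an edge $f$ crosses an edge
$e$, then $f$ has an endpoint strictly between the endpoints of $e$.

\paragraph{Blocks and near-triangulations.}
A \emph{block} of a graph is a maximal $2$-connected subgraph or a bridge. Every
edge lies in exactly one block, and every cycle through this edge lies in the
same block. A \emph{near-triangulation} is a plane graph whose outer face is
bounded by a cycle, its \emph{outer cycle}, and whose inner faces are bounded by
triangles.

We use the following standard facts. In a $2$-connected plane graph all faces are
bounded by cycles. Near-triangulations are $2$-connected. A cycle in a
near-triangulation, together with everything drawn inside it, is again a
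near-triangulation.

\paragraph{Patches.}
Our induction runs over near-triangulations with a marked outer edge.

\begin{definition}[Patch]
A \emph{patch} $D$ is a near-triangulation together with an edge $uv$ of its
outer cycle and a direction on the path formed by the other outer vertices. We
call $u$ and $v$ the \emph{poles}, and the directed path $(z_1,\dots,z_m)$ the
\emph{rim}. A single edge $uv$ is also a patch, called \emph{trivial}. It has
poles $u$ and $v$ and an empty rim.

We write $D^\circ=V(D)\setminus\{u,v\}$. The graph $D^+$ arises from $D$ by
adding a new vertex $a$, the \emph{apex}, adjacent to exactly the rim vertices.
\end{definition}

The two poles play symmetric roles in this definition. Given an ordering $\sigma$
of $D^\circ$, we call the two vertex orderings
\[
  (u,\,v,\,\sigma,\,a)\qquad\text{and}\qquad(v,\,u,\,\sigma,\,a)
\]
of $D^+$ the \emph{frames} of $\sigma$. The edge $uv$ crosses no edge in either
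frame.

\paragraph{The lower bound.}
The following result is needed only for Corollary~\ref{cor:exact}.

\begin{theorem}[Chaplick et al.~\cite{CKLLW}]\label{thm:lower}
There is a planar graph that has a $3$-twist in each of its vertex orderings.
\end{theorem}

\section{Planar Graphs Have Orderings Without 4-Twists}\label{sec:proof}

The plan is as follows. We delete the rim of a patch and call the block
containing the poles the \emph{core}. The area between the core and the rim
splits into \emph{pockets}. The core and all pockets are smaller patches, and
their orderings are concatenated.

The apex records how a patch interacts with the rest of the graph. The edges that
leave the core from its rim will be pairwise non-crossing. A twist contains at
most one of them, so we may pretend that they all end at a single vertex.

\subsection{Decomposing a Patch}

Let $D$ be a non-trivial patch with rim $(z_1,\dots,z_m)$. We name its poles so
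that the outer cycle is $(u,v,z_1,\dots,z_m)$. The \emph{core} of $D$ is the block
$M$ of $D-\{z_1,\dots,z_m\}$ that contains the edge $uv$. Figure~\ref{fig:patch}
illustrates the next lemma.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05,
  vtx/.style={circle,draw,fill=white,inner sep=0pt,minimum size=17pt}]
  \fill[blue!15] (0,0)--(2,1.2)--(4,1.2)--(6,0)--cycle;
  \fill[orange!25] (2,1.2)--(3,3.6)--(0.5,3)--cycle;
  \fill[orange!25] (4,1.2)--(5.5,3)--(3,3.6)--cycle;
  \node[vtx] (u) at (0,0) {$u$};
  \node[vtx] (v) at (6,0) {$v$};
  \node[vtx] (y1) at (2,1.2) {$y_1$};
  \node[vtx] (y2) at (4,1.2) {$y_2$};
  \node[vtx] (z1) at (5.5,3) {$z_1$};
  \node[vtx] (z2) at (3,3.6) {$z_2$};
  \node[vtx] (z3) at (0.5,3) {$z_3$};
  \node[vtx] (x) at (4.2,2.6) {$x$};
  \draw (u)--(v)--(z1)--(z2)--(z3)--(u);
  \draw (u)--(y1)--(y2)--(v) (u)--(y2);
  \draw (z3)--(y1)--(z2)--(y2)--(z1);
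  \draw (x)--(y2) (x)--(z1) (x)--(z2);
  \node at (3.7,0.45) {$M$};
  \node at (1.85,2.55) {$D_1$};
\end{tikzpicture}
\caption{A patch with rim $(z_1,z_2,z_3)$ and core $M$. Here $k=2$ and
$(w_0,w_1,w_2)=(z_3,z_2,z_1)$. The pocket $D_2$ contains $x$, and the pockets
$D_0=uz_3$ and $D_3=vz_1$ are trivial. The proof of Lemma~\ref{lem:order} produces
the ordering $(y_1,y_2,z_1,x,z_2,z_3)$.}
\label{fig:patch}
\end{figure}

\begin{lemma}\label{lem:decomposition}
The core $M$ is a patch with poles $u,v$ and a rim $(y_1,\dots,y_k)$, where
$k\ge0$. Put $y_0=u$ and $y_{k+1}=v$. There are indices
\[
  m=j_{-1}\ge j_0\ge j_1\ge\dots\ge j_k\ge j_{k+1}=1
\]
and patches $D_0,\dots,D_{k+1}\subseteq D$, called \emph{pockets}, with the
following properties, where $w_i=z_{j_i}$.
\begin{itemize}
\item[\textup{(P1)}] The pocket $D_i$ has poles $y_i,w_i$ and rim
  $(z_{j_i+1},\dots,z_{j_{i-1}})$. It is trivial exactly if $w_i=w_{i-1}$.
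\item[\textup{(P2)}] The edge sets of $M,D_0,\dots,D_{k+1}$ partition $E(D)$, and
  $D^\circ$ is the disjoint union of $M^\circ$, $\{z_1\}$ and
  $D_0^\circ,\dots,D_{k+1}^\circ$.
\item[\textup{(P3)}] Every edge of $D$ with an endpoint in
  $D_i^\circ\setminus\{w_{i-1}\}$ belongs to $D_i$.
\item[\textup{(P4)}] The core and each pocket have fewer inner faces than $D$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $Z=\{z_1,\dots,z_m\}$. We first describe the core, then the faces along its
boundary, and finally the regions between these faces.

\medskip\noindent\emph{The core is a patch.}
If $M$ is just the edge $uv$, then it is a trivial patch and $k=0$. Otherwise $M$
is $2$-connected, so its outer face is bounded by a cycle $C$. The edge $uv$ lies
on the outer face of $D$, and hence on $C$. Write $C=(u,y_1,\dots,y_k,v)$.

No vertex of $Z$ lies inside $C$, because all of them lie on the outer face of
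$D$. Hence $C$ and everything inside it form a near-triangulation contained in
$D-Z$. This near-triangulation is $2$-connected and contains $M$, so it equals
$M$. Thus $M$ is a patch with rim $(y_1,\dots,y_k)$.

In both cases, let $\Delta$ be the closed disk bounded by the cycle
\[
  (y_0,y_1,\dots,y_{k+1},z_1,\dots,z_m).
\]
The faces of $D$ in $\Delta$ are exactly the inner faces of $D$ that are not inner
faces of $M$.

\medskip\noindent\emph{The faces along the core.}
For $0\le i\le k$, let $T_i$ be the face in $\Delta$ incident to the boundary edge
$y_iy_{i+1}$. We claim that its third vertex lies in $Z$. Otherwise the triangle
bounding $T_i$ is a cycle of $D-Z$ through an edge of $M$, and therefore a cycle of
$M$. Then $T_i$ is an inner face of $M$, a contradiction. Define $j_i$ so that
$w_i=z_{j_i}$ is this third vertex.

Suppose that $j_i<j_{i+1}$ for some $0\le i<k$. Then the four distinct vertices
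$y_i,y_{i+2},w_i,w_{i+1}$ occur in this order on the boundary of $\Delta$. The
edges $y_iw_i$ and $y_{i+2}w_{i+1}$ are both drawn in $\Delta$, so they intersect,
which is impossible. Hence $j_0\ge\dots\ge j_k$. Put $j_{-1}=m$ and $j_{k+1}=1$.

\medskip\noindent\emph{The pockets.}
For $0\le i\le k+1$, the vertex $y_i$ is adjacent to $w_i$ and to $w_{i-1}$. Indeed,
$y_0w_{-1}=uz_m$ and $y_{k+1}w_{k+1}=vz_1$ are outer edges of $D$, and the other
edges in question are sides of $T_0,\dots,T_k$. If $w_i=w_{i-1}$, let $D_i$ be the
edge $y_iw_i$. Otherwise let $D_i$ consist of the cycle
$(y_i,z_{j_i},z_{j_i+1},\dots,z_{j_{i-1}})$ and everything inside it. In both cases
$D_i$ is a patch with poles and rim as in (P1).

The edges $y_iw_i$ and $y_iw_{i-1}$ cut $\Delta$ into the regions
\[
  D_0,\ T_0,\ D_1,\ T_1,\ \dots,\ T_k,\ D_{k+1},
\]
which have disjoint interiors. The three sides $y_iy_{i+1}$, $y_iw_i$ and
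$y_{i+1}w_i$ of $T_i$ belong to $M$, $D_i$ and $D_{i+1}$, respectively. The pocket
$D_i$ meets $M$ only in $y_i$. Two distinct pockets share at most one vertex, and
such a vertex is an end of both of their subpaths of $(z_1,\dots,z_m)$. Finally,
the rims of $D_{k+1},\dots,D_0$, in this order, concatenate to $(z_2,\dots,z_m)$.
This gives (P2) and (P3).

The inner faces of the core and of the pockets are inner faces of $D$ other than
$T_0$, which gives (P4).
\end{proof}

\subsection{Ordering a Patch}

The following lemma is the statement that we prove by induction. It has to cover
both frames, because the rim of the core starts at $u$, whereas the rim of $D$
starts at $v$.

\begin{lemma}\label{lem:order}
For every patch $D$ with poles $u$ and $v$ there is an ordering $\sigma$ of
$D^\circ$ with the following properties.
\begin{itemize}
\item[\textup{(I1)}] The rim vertices occur in $\sigma$ in their order along the
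  rim. If $D$ is non-trivial, then $\sigma$ ends with the last rim vertex.
\item[\textup{(I2)}] The graph $D^+$ has no $4$-twist in either frame of $\sigma$.
\item[\textup{(I3)}] The edges of $D^+-uv$ can be colored with $1,2,3,4$ so that
  edges of the same color cross in neither frame, all edges at $u$ have color $1$,
  all edges at $v$ have color $2$, and all edges at the apex have color $3$.
\end{itemize}
\end{lemma}

By permuting the colors in (I3), we may prescribe any three distinct colors for the
two poles and the apex.

\begin{proof}
We use induction on the number of inner faces. For a trivial patch the empty
ordering works. So let $D$ be non-trivial. The statement is symmetric in the poles,
so we may name them as in Lemma~\ref{lem:decomposition} and use its notation.

The proof has four steps. We define $\sigma$ and check (I1), classify the
crossings, and then deduce (I2) and (I3).

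\medskip\noindent\textbf{Construction of $\sigma$.}
By (P4) and induction, there are orderings $\sigma_M$ of $M^\circ$ and $\sigma_i$ of
$D_i^\circ$, for $0\le i\le k+1$, that satisfy (I1)--(I3). Define
\[
  \sigma=(\sigma_M,\ z_1,\ \sigma_{k+1},\ \sigma_k,\ \dots,\ \sigma_0).
\]
By (P2), this is an ordering of $D^\circ$.

Let $J_i=\{w_i\}\cup D_i^\circ=V(D_i)\setminus\{y_i\}$. By (P1) and (I1), the
sequence $(w_i,\sigma_i)$ ends with $w_{i-1}$, also when $D_i$ is trivial. Since
$w_{k+1}=z_1$, it follows for $i=k+1,k,\dots,0$ in turn that
\begin{equation}\label{eq:interval}
  J_i=\{x : w_i\preceq x\preceq w_{i-1}\},
  \quad\text{and $J_i$ is ordered as $(w_i,\sigma_i)$.}
\end{equation}
So $J_{k+1},\dots,J_0$ are intervals that follow each other from left to right, each
starting where the previous one ends. In particular, $z_1,\dots,z_m$ occur in this
order and $\sigma$ ends with $w_{-1}=z_m$. This proves (I1).

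\medskip\noindent\textbf{The crossings in a frame.}
We use the same vertex $a$ as the apex of $D^+$, of $M^+$ and of every $D_i^+$. Then
$D_i^+$ is a subgraph of $D^+$, since the rim of $D_i$ is part of the rim of $D$.

Let $\prec$ be either frame of $\sigma$. The vertices of $M$ precede all other
vertices. The restriction of $\prec$ to $V(M^+)$ is a frame of $\sigma_M$.
By~\eqref{eq:interval}, its restriction to $V(D_i^+)$ is $(y_i,w_i,\sigma_i,a)$,
which is a frame of $\sigma_i$.

An edge of $M$ is \emph{local in $M$} if it is incident to neither $u$ nor $v$. An
edge of $D_i$ is \emph{local in $D_i$} if it is not incident to $y_i$. By (P2), the
non-local edges of $D^+-uv$ split into four classes:
\begin{itemize}
\item the set $E_u$ of all edges at $u$,
\item the set $E_v$ of all edges at $v$,
\item the set $E_a$ of all edges at $a$, and
\item the set $R$ of all edges $y_ix\in E(D_i)$ with $1\le i\le k$, where $x\in J_i$.
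\end{itemize}

\begin{claim}\label{clm:classes}
No two edges in the same class cross.
\end{claim}

The first three classes are stars. Consider edges $y_ix$ and $y_{i'}x'$ in $R$. If
$i=i'$, they share an endpoint. If $i<i'$, then $y_i\prec y_{i'}$ by (I1) for $M$,
and $x'\preceq w_{i'-1}\preceq w_i\preceq x$ by~\eqref{eq:interval}. Thus
$y_i\prec y_{i'}\prec x'\preceq x$, and the edges do not cross. This proves
Claim~\ref{clm:classes}.

Define a map $\varphi\colon E(M)\cup R\to E(M^+)$ by $\varphi(e)=e$ for $e\in E(M)$
and $\varphi(y_ix)=y_ia$ for $y_ix\in R$.

\begin{claim}\label{clm:core}
Every edge of $D^+$ that crosses an edge local in $M$ belongs to $E(M)\cup R$. If two
edges $e,f\in E(M)\cup R$ cross, then $\varphi(e)$ and $\varphi(f)$ cross.
\end{claim}

An edge local in $M$ has both endpoints in the interval $M^\circ$. So every edge
crossing it has an endpoint in $M^\circ$. The apex has no neighbor in $M^\circ$ in the
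graph $D^+$, and $D_i$ meets $M$ only in $y_i$. This gives the first statement.

For the second, Claim~\ref{clm:classes} shows that at most one of $e$ and $f$ lies in
$R$. If neither does, there is nothing to prove. So let $e\in E(M)$ and $f=y_ix\in R$.
Both $x$ and $a$ lie to the right of all vertices of $M$. Replacing $x$ by $a$
therefore keeps the relative order of the four endpoints. This proves
Claim~\ref{clm:core}.

\begin{claim}\label{clm:pocket}
Every edge of $D^+$ that crosses an edge local in $D_i$ belongs to $D_i^+-y_iw_i$.
\end{claim}

An edge local in $D_i$ has both endpoints in $J_i$. So an edge $f$ crossing it has an
endpoint $x$ with $w_i\prec x\prec w_{i-1}$. By~\eqref{eq:interval} we have
$x\in D_i^\circ\setminus\{w_{i-1}\}$, and in particular $f\ne y_iw_i$. If $f\in E(D)$,
then $f\in E(D_i)$ by (P3). Otherwise $f=xa$, where $x$ is a rim vertex of $D$ between
$w_i$ and $w_{i-1}$. Then $x$ is on the rim of $D_i$, and $f\in E(D_i^+)$. This proves
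Claim~\ref{clm:pocket}.

\medskip\noindent\textbf{There is no 4-twist.}
Suppose that $F$ is a $4$-twist of $D^+$ with respect to $\prec$. Then $uv\notin F$.

If $F$ contains an edge local in $M$, then Claim~\ref{clm:core} shows that
$F\subseteq E(M)\cup R$ and that $\varphi(F)$ is a $4$-twist of $M^+$ in a frame of
$\sigma_M$. This contradicts (I2) for $M$. If $F$ contains an edge local in some $D_i$,
then Claim~\ref{clm:pocket} shows that $F$ is a $4$-twist of $D_i^+$ in a frame of
$\sigma_i$. This contradicts (I2) for $D_i$.

Hence $F$ has no local edge. By Claim~\ref{clm:classes}, it contains exactly one edge
from each of the four classes. Let
\[
  ux'\in F\cap E_u,\qquad za\in F\cap E_a,\qquad y_ix\in F\cap R.
\]
As $ux'$ crosses $za$, we have $u\prec z\prec x'\prec a$. The rim vertex $z$ lies to the
right of all vertices of $M$, and so does $x'$. Thus $ux'$ is not an edge of $M$. It
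belongs to $D_0$, the only pocket containing $u$, and so $x'\in J_0$. On the other hand,
$x\in J_i$ with $1\le i\le k$. By~\eqref{eq:interval},
\[
  u\prec y_i\prec x\preceq w_0\preceq x'.
\]
So $ux'$ and $y_ix$ do not cross, a contradiction. This proves (I2).

\medskip\noindent\textbf{Four colors suffice.}
Give the classes $E_u,E_v,E_a,R$ the colors $1,2,3,4$, respectively. For
$0\le i\le k+1$, all edges of $D_i$ at $y_i$ now have the same color $c_i$. Namely,
$c_0=1$, $c_{k+1}=2$, and $c_i=4$ otherwise. In particular, $c_i\ne3$.

By (I3) for $M$, there is a coloring $\gamma_M$ of $M^+-uv$ in which the edges at $u$,
$v$ and $a$ have colors $1$, $2$ and $4$. By (I3) for $D_i$, there is a coloring
$\gamma_i$ of $D_i^+-y_iw_i$ in which the edges at $y_i$ have color $c_i$ and the edges at
$a$ have color $3$. Color the edges local in $M$ according to $\gamma_M$, and the edges
local in $D_i$ according to $\gamma_i$.

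Call the resulting coloring of $D^+-uv$ by $\gamma$. It does not depend on the choice of
the frame. By construction, $\gamma(e)=\gamma_M(\varphi(e))$ for all $e\in E(M)\cup R$
other than $uv$, and $\gamma$ agrees with $\gamma_i$ on $D_i^+-y_iw_i$.

Now let $e$ and $f$ cross in $\prec$. If one of them is local in $M$, then $\varphi(e)$
and $\varphi(f)$ are defined and cross by Claim~\ref{clm:core}, so they have different
colors in $\gamma_M$. If one of them is local in $D_i$, then both lie in $D_i^+-y_iw_i$ by
Claim~\ref{clm:pocket}, so they have different colors in $\gamma_i$. If neither is local,
then they lie in different classes by Claim~\ref{clm:classes}. In all cases
$\gamma(e)\ne\gamma(f)$. This proves (I3) and completes the induction.
\end{proof}

\subsection{From Patches to Planar Graphs}

It remains to turn a planar graph into a patch with an apex.

\begin{restated}
Every planar graph $G$ has $\tn(G)\le3$. Moreover, $G$ has a $4$-stack layout whose vertex
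ordering contains no $4$-twist.
\end{restated}

\begin{proof}
A layout as in the statement restricts to such a layout of every subgraph. So we may
assume that $G$ is a plane triangulation with at least four vertices. Let $u,v,a$ be the
vertices of its outer face.

The graph $D=G-a$ is a near-triangulation whose outer cycle consists of the neighbors of
$a$ and contains the edge $uv$. Regard $D$ as a patch with poles $u$ and $v$ and either
direction of the rim. Then $G$ is obtained from $D^+$ by adding the edges $ua$ and $va$.

Take $\sigma$ from Lemma~\ref{lem:order} and order $G$ as $(u,v,\sigma,a)$. The edges $uv$
and $ua$ cross nothing. Every edge crossing $va$ is incident to $u$, so a twist containing
$va$ has at most two edges. Hence any $4$-twist of $G$ would lie in $D^+$, and by (I2)
there is none.

Finally, color $D^+-uv$ as in (I3) and give $uv$, $ua$ and $va$ color $2$. All edges
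crossing $va$ have color $1$, so this is a $4$-stack layout of $G$.
\end{proof}

Corollary~\ref{cor:exact} follows from Theorems~\ref{thm:main} and~\ref{thm:lower}.

The proof gives an algorithm with running time $O(n^2)$ for $n$-vertex planar graphs. Each
non-trivial patch in the recursion has a face $T_0$ that is passed on to neither its core
nor its pockets, and every other inner face is passed on at most once. So there are $O(n)$
non-trivial patches. For each of them, finding the core and the pockets and combining their
orderings and colorings takes $O(n)$ time.

\section{Conclusion and Open Problems}\label{sec:conclusion}

The largest twist number of planar graphs is $3$, one less than their largest stack number,
and a single layout attains both upper bounds. We close with three questions.

The graphs of twist number at most $1$ are the outerplanar graphs. By
Theorem~\ref{thm:main}, computing the twist number of a planar graph therefore comes down
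to a single decision.

\begin{open}
What is the complexity of deciding whether a planar graph has twist number at most $2$?
\end{open}

The planar graphs that need four stacks have twist number $2$ or $3$. We do not know whether
the smaller value occurs.

\begin{open}
Does every planar graph of twist number $2$ have a $3$-stack layout?
\end{open}

Finally, our decomposition relies on the pockets being disks that occur along the rim in
linear order. This can fail on other surfaces and in drawings with crossings.

\begin{open}
What is the largest twist number of toroidal graphs, and what is that of $1$-planar graphs?
\end{open}

\end{document}
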